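\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniform analyticity and smooth convergence]{Uniform analyticity and smooth convergence of free boundaries for the Alt-Phillips functional of negative powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that flat free boundaries of minimizers $u\ge0$ of
$$\int_\Omega \left(|\nabla u|^2+u^{-\gamma}\chi_{\{u>0\}}\right)dx,\qquad \gamma\in(0,2),$$
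are analytic graphs, with bounds that depend only on the dimension. As $\gamma\to2$, this upgrades the uniform convergence of the free boundaries, due to De Silva and Savin, to convergence in every $C^m$ away from a set of dimension at most $n-8$. Across that set, the area and the $p$-th powers of the curvature converge as measures in the optimal range $p<7$. We also find the exact order of the error in the limiting mean curvature equation. For bounded minimizers the mean curvature is $O(2-\gamma)$.
\end{abstract}

\maketitle

\section{Introduction}

For several energies of the form
$$\int_\Omega |\nabla u|^2+W(u)\,dx,$$
the interfaces of minimizers approach a minimal surface in a singular limit. In the Allen-Cahn case this convergence was understood in stages. Modica and Mortola \cite{MM} obtained it in $L^1$, and Caffarelli and C\'ordoba \cite{CC} showed that it is uniform. Second order estimates came much later, in the works of Wang and Wei \cite{WW} and of Chodosh and Mantoulidis \cite{CM}.

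A similar limit occurs in a free boundary problem. De Silva and Savin \cite{DS1} extended the theory of Alt and Phillips \cite{AP} to negative powers,
$$\mathcal E_\gamma(u)=\int_\Omega\left(|\nabla u|^2+u^{-\gamma}\chi_{\{u>0\}}\right)dx,\qquad u\ge0,\quad\gamma\in(0,2),$$
and proved that the free boundary $F(u)=\p\{u>0\}$ is $C^{1,\beta}$ outside a small set. The main theorem of their paper \cite{DS2} concerns $\gamma\to2$. After a normalization, minimizers converge to minimizers of the Dirichlet-perimeter functional of Athanasopoulos, Caffarelli, Kenig and Salsa \cite{ACKS}, and the free boundaries converge in the Hausdorff distance.

There has been further progress in three directions. In \cite{DS3}, De Silva and Savin proved a first order improvement of flatness which is uniform in $\gamma$, for solutions that are close to the one-dimensional solution at all points and scales. They deduced that there are no singularities if $n\le7$ and $\gamma$ is near $2$. Zahl \cite{Z} constructed singular minimizing cones in $\R^8$ for such $\gamma$. Carducci and Tortone \cite{CT} showed that the regular part of $F(u)$ is $C^\infty$, with estimates that depend on $\gamma$ (see also \cite{CLW}). In their study of the limit $\gamma\to2$, a uniform $C^{2,\alpha}$ bound is taken as a hypothesis. To our knowledge, no curvature estimate for general minimizers was known to be uniform in $\gamma$.

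In this paper we prove uniform estimates of all orders, and we use them to show that the convergence in \cite{DS2} is smooth wherever the limit is smooth. No hypothesis is added to those of \cite{DS2}.

Two features make the limit singular. The linearized equation carries the weight $d^{\eps-1}$, where $d$ is the distance to $F(u)$ and $\eps\sim2-\gamma$, and this weight ceases to be integrable in the limit. Moreover, when the limiting function is not zero, $u$ resembles the homogeneous one-dimensional solution only in a layer of width $\eps$. We therefore compare $u$ with the whole family of increasing one-dimensional solutions of the interior equation. The linearized equations then have decreasing weights, and we show that such equations satisfy a Schauder estimate in the tangential variables whose constant does not depend on the weight.

\section{Main results}

Let $n\ge2$. We use the normalization of \cite{DS2},
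$$J_\gamma(u,\Omega)=\int_\Omega|\nabla u|^2+W(u)\,dx,\qquad W(u)=c_\gamma u^{-\gamma}\chi_{\{u>0\}},\qquad c_\gamma=\frac{(2-\gamma)^2}{16}.$$
A function $u$ minimizes $\mathcal E_\gamma$ exactly when $c(\gamma)u$ minimizes $J_\gamma$, where $c(\gamma)=c_\gamma^{1/(2+\gamma)}$. We set
$$\alpha=\frac2{2+\gamma},\qquad \eps=2\alpha-1=\frac{2-\gamma}{2+\gamma},\qquad \varphi(t)=\left(\frac{c_\gamma}{\alpha^2}\right)^{\frac1{2+\gamma}}(t^+)^\alpha,$$
so that $\varphi'^2=W(\varphi)$ for $t>0$.

Constants $c,C$ which depend only on $n$ are called universal, and $C_m$ may depend also on $m$. We write $a\sim b$ if $ca\le b\le Ca$. For instance $\varphi(1)\sim c(\gamma)\sim\sqrt\eps$. Balls in $\R^{n-1}$ are denoted by $B_r'$.

Our first theorem holds in the whole range of exponents. Its flatness assumption concerns only the set $F(u)$, at a single scale.

\begin{thm}[Uniform analyticity]\label{T1}
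There are universal constants $\delta_0,C$ with the following property. Let $\gamma\in(0,2)$, let $u$ minimize $J_\gamma$ in $B_1$, and assume
$$0\in F(u)\subset\{|x_n|\le\delta_0\}.$$
Then, in $B'_{1/2}\times(-\frac12,\frac12)$, $F(u)$ is the graph of a function $g$ with
$$|D^mg|\le C^m\,m!\qquad\mbox{for all }m\ge1.$$
\end{thm}

After a reflection, $u$ is positive above the graph. We denote the mean curvature by $H=\dv\big(\nabla g/\sqrt{1+|\nabla g|^2}\big)$.

\begin{thm}[Mean curvature]\label{T2}
Let $u$ be as in Theorem \ref{T1}, and $m\ge0$.

a) We have $\|H\|_{C^m(B'_{1/2})}\le C_m\|u\|^2_{L^\infty(B_1)}$.

b) For a universal $r_1>0$, the harmonic replacement $\bar u$ of $u$ in $\{u>0\}\cap B_{2r_1}$ satisfies
$$\left\|\,|\nabla\bar u|^2(x',g(x'))-(2-\gamma)^{1-\frac\gamma2}H\,\right\|_{C^m(B'_{r_1})}\le C_m(2-\gamma).$$
\end{thm}

The free boundary condition of the limiting problem is $H=|\nabla\bar u|^2$. By b), the error in this condition is
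$$H-|\nabla \bar u|^2=\tfrac12(2-\gamma)|\log(2-\gamma)|\,H+O(2-\gamma)\qquad\mbox{as }\gamma\to2.$$

The next estimate requires no flatness. Here $A$ is the second fundamental form of the regular part of the free boundary.

\begin{thm}[Curvature bounds]\label{T3}
Let $u$ minimize $J_\gamma$ in $B_8$, with $0\in F(u)$. If $0\le p<7$ and $\gamma$ is close to $2$, depending on $n$ and $p$, then
$$\int_{F(u)\cap B_1}(1+|A|)^p\,d\Hn\le C(n,p).$$
If $n\le7$ and $\gamma$ is close to $2$, then $|\nabla^mA|\le C_m$ on $F(u)\cap B_1$ for all $m\ge0$.
\end{thm}

We now recall \cite[Theorem 2.5]{DS2}. Let $\Omega$ be a bounded Lipschitz domain, and let $u_k$ be minimizers of $J_{\gamma_k}$ with
\begin{equation}\label{hyp}
\gamma_k\to2,\qquad \sup_k\left(\|u_k\|_{L^2(\Omega)}+J_{\gamma_k}(u_k,\Omega)\right)<\infty.
\end{equation}
Along a subsequence, $u_k\to u$ locally uniformly and $F(u_k)\to\Sigma:=\p E\cap\Omega$ locally in the Hausdorff distance. The pair $(u,E)$ minimizes
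$$\int_\Omega|\nabla u|^2dx+Per_\Omega(E)$$
among pairs with $u\ge0$ and $u=0$ a.e. in $E$. By \cite{ACKS} (see also \cite{TZ}), $u$ is locally Lipschitz, and so $E$ is an almost minimizer of the perimeter. Hence $\Sigma$ is a $C^1$ hypersurface outside a closed set $\Sigma_{sing}$ of dimension at most $n-8$, which is empty if $n\le7$.

Our main result is the following.

\begin{thm}\label{TM}
Let $u_k$ be minimizers which satisfy \eqref{hyp} and converge as above.

a) Each point of $\Sigma\setminus\Sigma_{sing}$ has a neighborhood in which $\Sigma$ and $F(u_k)$, for large $k$, are graphs of analytic functions $g$ and $g_k$. The $g_k$ satisfy analytic bounds independent of $k$, and
$$g_k\to g\quad\mbox{in }C^m\mbox{ for every }m.$$

b) For every $0\le p<7$ and $\zeta\in C_c(\Omega)$,
$$\int_{F(u_k)}\zeta\,|A_k|^p\,d\Hn\to\int_\Sigma\zeta\,|A|^p\,d\Hn.$$
\end{thm}

For the original functional we obtain a rate.

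\begin{cor}\label{C1}
Let $u_k$ be uniformly bounded minimizers of $\mathcal E_{\gamma_k}$, $\gamma_k\to2$. Along a subsequence, $F(u_k)$ converges to an area minimizing boundary $\Sigma$ as in Theorem \ref{TM}. Near each regular point of $\Sigma$ there are solutions $\bar g_k$ of the minimal surface equation such that, for all $m$,
$$\|H_k\|_{C^m}+\|g_k-\bar g_k\|_{C^m}\le K_m(2-\gamma_k),$$
with $K_m$ independent of $k$.
\end{cor}

These statements are sharp in the following sense. The cones of \cite{Z} converge to the Simons cone, are singular at the origin, and have $\int_{F(u)\cap B_1}|A|^7\,d\mathcal H^7=\infty$. So for $n\ge8$ the singular set must be removed in a), and $p=7$ is not allowed in b). The order $2-\gamma$ in Corollary \ref{C1} is attained, see Remark \ref{R}. No rate can hold for $g_k-g$ itself, since the $u_k$ may be translated. We do not address weak $L^7$ bounds for $A$, nor critical points that are not minimizers.

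Section 3 collects the known results that we use. Section 4 contains the estimates in hodograph variables. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6, and the remaining statements in Section 7.

\section{Preliminaries}

We write $J=J_\gamma$, and $d$ for the distance to $F(u)$. The rescalings $u_{y,r}(x)=r^{-\alpha}u(y+rx)$ of a minimizer are minimizers, and $2\Delta u=W'(u)$ in $\{u>0\}$. We rely on four known facts.

\smallskip

(I) \emph{Uniform estimates} \cite[Theorem 2.1, Corollary 2.3]{DS2}. If $u$ is a minimizer in $B_{2r}(y)$ and $y\in F(u)$, then
$$u\le C|x-y|^\alpha\ \mbox{ in }B_r(y),\qquad J(u,B_r(y))\le Cr^{n-1+\eps},$$
and both $\{u>0\}\cap B_r(y)$ and $\{u=0\}\cap B_r(y)$ contain a ball of radius $cr$.

\smallskip

(II) \emph{Monotonicity formula} \cite{DS1}. The Weiss energy
$$\Phi_u(y,r)=J(u_{y,r},B_1)-\alpha\int_{\p B_1}u_{y,r}^2$$
is nondecreasing in $r$, and
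\begin{equation}\label{weiss}
\Phi_u(y,r)-\Phi_u(y,0^+)\ge\int_{B_r(y)}\frac{((x-y)\cdot\nabla u-\alpha u)^2}{|x-y|^{n+1+\eps}}\,dx.
\end{equation}
Blow-ups at free boundary points are $\alpha$-homogeneous global minimizers.

\smallskip

(III) \emph{Regular points} \cite{DS1}, \cite[Theorem 1.1]{CT}. A point of $F(u)$ is regular if some blow-up is of the form $\varphi(x\cdot e)$, $|e|=1$. The other points form a closed set of dimension at most $n-3$. Near a regular point $F(u)$ is smooth, $w:=\varphi^{-1}(u)$ is smooth in $\overline{\{u>0\}}$, and $|\nabla w|=1$ on $F(u)$. We use this smoothness only qualitatively.

\smallskip

(IV) \emph{Improvement of flatness} \cite[Theorem 2.5]{DS3}. Say that $u$ is $\sigma$-flat in $B_r(y)$ if $(x\cdot e-\sigma)^+\le\varphi^{-1}(u_{y,r})\le(x\cdot e+\sigma)^+$ in $B_1$ for some unit vector $e$. There are universal $\sigma_0,\rho_0$ such that, if $0\in F(u)$, $\sigma\le\sigma_0$, and $u$ is $\sigma$-flat in all balls in $B_1$ centered on $F(u)$, then it is $\sigma/2$-flat in all such balls in $B_{\rho_0}$. By iteration, a global minimizer with $0\in F(u)$ which is $\sigma_0$-flat in all balls centered on $F(u)$ equals $\varphi(x\cdot e)$.

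\smallskip

Let $\Theta_\gamma$ be the Weiss energy of $\varphi(x_n)$ at the origin. By (I), $F(u)$ disconnects every ball centered on it, so regular points are dense by (III). Since $\Phi_u(y,r)$ is continuous in $y$, we obtain
\begin{equation}\label{theta}
\Phi_u(y,0^+)\ge\Theta_\gamma\qquad\mbox{for all }y\in F(u).
\end{equation}

\begin{lem}\label{ND}
If $u$ is a positive minimizer in $B_r(x_0)$, then $u(x_0)\ge c\varphi(r)$ and $|\Delta u(x_0)|\le 2nr^{-2}u(x_0)$. In particular the Harnack inequality holds in $\{u>0\}$ with universal constants.
\end{lem}

\begin{proof}
Let $x_0=0$, $r=1$ and $\kappa^{2+\gamma}=\gamma c_\gamma/(4n)$. The function $u-\kappa(1-|x|^2)$ is superharmonic where it is negative, so $u(0)\ge\kappa$. This gives the second claim, and also the first one when $\gamma\ge\frac12$.

Let $\gamma<\frac12$ and $M=u(0)$. By the second claim, $u\sim M$ and $|\nabla u|\le CM$ in $B_{1/2}$. Comparing $u$ with $u\min\{1,(|x|-\frac14)^+/\tau\}$ gives
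$$cM^{-\gamma}\le CM^2/\tau+C\tau M^{-\gamma}.$$
We take $\tau$ small universal and find $M\ge c$.
\end{proof}

\section{Estimates in hodograph variables}

\begin{defn}
A minimizer $u$ is \emph{$\delta$-planar} in a ball $B$ if all points of $F(u)\cap B$ are regular, and there are a unit vector $e$ and a number $\mu\ge0$ such that
$$\left|\frac{\nabla u}{\sqrt{W(u)+\mu}}-e\right|\le\delta\qquad\mbox{in }B\cap\{u>0\}.$$
\end{defn}

This notion is invariant under rescaling. By (III), $u$ is $\delta$-planar with $\mu=0$ in some ball around each regular point.

In this section $0\in F(u)$, and $u$ is $\delta$-planar in $B_4$ with $e=e_n$ and $\delta$ small. Let $U$ be the increasing solution of
$$U'^2=W(U)+\mu,\quad U(0)=0,\qquad\mbox{and set}\quad\omega(t):=U'(t)^2.$$
Then $2U''=W'(U)$, so $U$ is concave. The function $\varphi^{-1}(U)$ is $C^1$ on $[0,\infty)$ and convex, since its derivative is $(1+\mu/W(U))^{1/2}$. It follows that
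\begin{equation}\label{U}
\varphi\le U\le\varphi+\sqrt\mu\,t,\qquad \alpha U\le tU'\le U,\qquad 0\le-\omega'\le\frac{2\omega}t,
\end{equation}
and $\omega$ is integrable near $0$.

We perform a partial hodograph transform \cite{KN}. For $\mu=0$ it is the one used in \cite{CT}. The function $t=U^{-1}(u)$ satisfies $|\nabla t-e_n|\le\delta$ in $\{u>0\}$. Thus $F(u)$ is a graph with slope at most $2\delta$, and we can define $h$ by
$$u(x',h(x',t))=U(t)\qquad\mbox{in }\overline{Q_2},\qquad Q_r:=B_r'\times(0,r).$$
We write $\nabla=(\nabla',\p_t)$ in these variables, and $\xi=(\xi',\xi_n)$ for vectors. We have $|\nabla h-e_n|\le C\delta$, and $h(\cdot,0)$ parametrizes $F(u)$. By (III), all the $x'$-derivatives of $h$ belong to $C^1(\overline{Q_2})$.

The vector field
\begin{equation}\label{S}
S=(|\nabla u|^2+W(u))e_n-2u_n\nabla u
\end{equation}
is divergence free in $\{u>0\}$. In the new variables this reads $\p_t(S'\cdot\nabla'h-S_n)=\dv'(h_tS')$. Since $\nabla u=U'(-\nabla'h,1)/h_t$, we find
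\begin{equation}\label{P}
P:=|\nabla u|^2-W(u)=S'\cdot\nabla'h-S_n,\qquad \p_tP=2\omega\dv'\frac{\nabla'h}{h_t}.
\end{equation}
Also $P=W(u)(|\nabla w|^2-1)=O(w^\eps)$ by (III), so $P\to0$ as $t\to0$. Let
$$\ba(\xi)=\left(\frac{\xi'}{\xi_n},\ \frac12-\frac{1+|\xi'|^2}{2\xi_n^2}\right),\qquad\mbox{so that}\quad \ba(e_n)=0,\quad D\ba(e_n)=I.$$
Then $P=\mu-2\omega\,\ba_n(\nabla h)$, and
\begin{equation}\label{eq}
\dv\Big(\omega\big(\ba(\nabla h)-\tfrac\mu{2\omega}e_n\big)\Big)=0\quad\mbox{in }Q_2,\quad\mbox{with zero flux on }\{t=0\}.
\end{equation}
Zero flux means that the weak formulation holds for test functions which need not vanish on $\{t=0\}$.

\begin{prop}\label{P1}
If $\delta\le\delta_1$, with $\delta_1$ universal, then
$$|D^m_{x'}\nabla h|\le C^m\,m!\qquad\mbox{in }Q_1,\quad\mbox{for all }m\ge1.$$
\end{prop}

The proof rests on a linear estimate which involves only the tangential variables, in the spirit of \cite{DK}. Define
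$$[f]=\sup_{x',y',t}\frac{|f(x',t)-f(y',t)|}{|x'-y'|^{1/2}},\qquad \|f\|_\ell=\|f\|_\infty+\ell^{1/2}[f].$$
We write $[f]_r$ and $\|f\|_{\ell,r}$ when these are taken over $Q_r$. Note that $\|f_1f_2\|_\ell\le\|f_1\|_\ell\|f_2\|_\ell$.

\begin{lem}\label{lin}
Let $\omega>0$ be $C^1$ on $(0,\infty)$, integrable near $0$, with $0\le-\omega'\le2\omega/t$. Let $\phi\in C^1_c(\overline{\R^n_+})$ and $X,f\in C_c(\overline{\R^n_+})$ satisfy
$$\dv(\omega(\nabla\phi-X))=\omega f\quad\mbox{with zero flux on }\{t=0\}.$$
Then for every $\ell>0$, with $C$ universal,
$$\|\nabla\phi\|_\ell\le C\left(\|X\|_\ell+\ell\|f\|_\infty+\ell^{-1}\|\phi\|_\infty\right).$$
\end{lem}

We prove the lemma at the end of the section.

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that $\dv(\omega(\nabla\phi-X))=0$ in $Q_{r+\sigma}$ with zero flux. Let $\eta$ be a standard cutoff between $Q_r$ and $Q_{r+\sigma}$. Then $\eta\phi$ solves the equation of Lemma \ref{lin} with data $\eta X+\phi\nabla\eta$ and $(\nabla\phi-X)\cdot\nabla\eta$. For $\ell\le\sigma$ this gives
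\begin{equation}\label{loc}
\|\nabla\phi\|_{\ell,r}\le C\Big(\|X\|_{\ell,r+\sigma}+\frac\ell\sigma\sup_{Q_{r+\sigma}}|\nabla\phi|+\frac1\ell\sup_{Q_{r+\sigma}}|\phi|\Big).
\end{equation}

\emph{Step 1: $[\nabla h]_{3/2}\le C$.} Take
$$\phi=h-t,\qquad X=\nabla\phi-\ba(\nabla h)+\tfrac\mu{2\omega}e_n.$$
The last term is at most $\frac12$ and does not depend on $x'$. Hence $|X|\le1$ and $[X]_r\le C\delta[\nabla h]_r$. By \eqref{eq} and \eqref{loc} with $\ell=\sigma$,
$$[\nabla h]_r\le C\delta[\nabla h]_{r+\sigma}+C\sigma^{-3/2}.$$
We choose $r=2-\rho$, $\sigma=\rho/2$. The finite quantity $N=\sup_{0<\rho<1}\rho^{3/2}[\nabla h]_{2-\rho}$ then satisfies $N\le C\delta N+C$, and the claim follows.

\smallskip

\emph{Step 2: higher derivatives.} We use the method of majorants, as in \cite{F}. Let $\p$ be the derivative in a fixed unit direction of $\R^{n-1}$, and let $\kappa>0$ be small. Set $N_0=1$ and
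$$N_m=\sup_{0<\rho<1/2}\rho^m\|\p^m\nabla h\|_{\kappa\rho/m,\,3/2-\rho}<\infty,\qquad m\ge1.$$
Differentiating \eqref{eq}, we see that \eqref{loc} applies to $\phi=\p^mh$ and $X=(I-D\ba(\nabla h))\nabla\phi-R_m$, where
$$\frac{R_m}{m!}=\sum_{i\ge2}\ \sum_{\substack{j_1+\dots+j_i=m\\ j_1,\dots,j_i\ge1}}\frac{D^i\ba(\nabla h)}{i!}\left[\frac{\p^{j_1}\nabla h}{j_1!},\dots,\frac{\p^{j_i}\nabla h}{j_i!}\right].$$
Take $r=\frac32-\rho$, $\sigma=\frac\rho{2m}$, $\ell=\frac{\kappa\rho}m$, and let $\rho'=\rho-\sigma$. Then $\rho^m\le2\rho'^m$, and
$$\|\p^j\nabla h\|_{\ell,r+\sigma}\le2N_j\rho'^{-j}\qquad\mbox{for }1\le j\le m.$$
By Step 1 and the analyticity of $\ba$,
$$\|I-D\ba(\nabla h)\|_{\ell,r+\sigma}\le C(\delta+\kappa^{1/2}),\qquad \|D^i\ba(\nabla h)\|_{\ell,r+\sigma}\le C^i\,i!.$$
Thus the numbers $b_m=N_m/m!$ satisfy
$$b_m\le C(\delta+\kappa^{1/2})b_m+\frac C\kappa\,b_{m-1}+\sum_{i\ge2}C^i\sum_{j_1+\dots+j_i=m}b_{j_1}\cdots b_{j_i}.$$
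We fix $\kappa$ and $\delta_1$ so that the first term on the right can be absorbed. For $z>0$, the sums $T_m=\sum_{j=1}^mb_jz^j$, $T_0=0$, then obey
$$T_{m+1}\le C_1z(1+T_m)+\sum_{i\ge2}(C_1T_m)^i,$$
with $C_1\ge1$ universal. If $z$ is small universal, induction gives $T_m\le1/(4C_1^2)$ for all $m$. Hence $b_m\le z^{-m}$. Mixed derivatives are bounded by polarization.
\end{proof}

The next corollary carries information from the interior up to the free boundary. Let $\nu=\nabla u/|\nabla u|$.

\begin{cor}\label{cont}
Let $\delta\le\delta_1$, $x\in B_{1/4}\cap\{u>0\}$, $0<\tau\le\frac14$ and $x^\tau=x+\tau e$. Then $u(x^\tau)>0$, $d(x^\tau)\ge\tau/2$, and
$$u(x)\le C\Big(\frac{d(x)}\tau\Big)^\alpha u(x^\tau),\qquad|\nabla u(x^\tau)|\le C|\nabla u(x)|,$$
$$|\nu(x)-\nu(x^\tau)|\le C\tau,\qquad |P(x)-P(x^\tau)|\le C\tau|\nabla u(x)|^2.$$
\end{cor}

\begin{proof}
From $x$ to $x^\tau$, the variable $x'$ is fixed and $t$ increases by $(1+O(\delta))\tau$. Also $t\le(1+\delta)d$ and $|\nabla u|^2\sim\omega$. By \eqref{U}, $U/t^\alpha$ is nondecreasing and $\omega$ is nonincreasing. This gives the first two inequalities. For the other two we use that $\nu$ is a smooth function of $\nabla'h$, and that $|\p_t\nabla'h|\le C$ and $|\p_tP|\le C\omega$ by Proposition \ref{P1} and \eqref{P}.
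\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
The assumptions on $\omega$ are invariant under dilations, so we may take $\ell=1$. The equation is preserved by convolution in $x'$. In Steps 1 and 2, $\phi,X,f$ denote the convolutions of the given functions with a Schwartz function of $x'$, and $\|\cdot\|$ is the sup norm.

\smallskip

\emph{Step 1: if the frequencies lie in $\{|\xi|\le2\}$, then $\|\nabla\phi\|\le C(\|\phi\|+\|X\|+\|f\|)$.}

Derivatives in $x'$ are controlled by Bernstein's inequality. The function $q=\phi_t-X_n$ satisfies
$$\p_t(\omega q)=\omega f_1,\qquad f_1:=f+\dv'X'-\Delta'\phi,\qquad\omega q\to0\ \mbox{ as }t\to0.$$
Given $(x',t)$, there is $s\in(t,t+1)$ with $|\phi_t(x',s)|\le2\|\phi\|$. Since $\omega$ is nonincreasing,
$$\omega(t)|q(x',t)|\le\omega(s)|q(x',s)|+\|f_1\|\int_t^s\omega\le\omega(t)\left(2\|\phi\|+\|X\|+\|f_1\|\right).$$

\emph{Step 2: if the frequencies lie in $\{\frac12\le|\xi|\le2\}$, then $\|\phi\|\le C(\|X\|+\|f\|)$.}

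Let $G=\int_0^te^{s-t}X_n(x',s)\,ds$. Then $G_t=X_n-G$ and $|G|\le\min\{1,t\}\|X\|$. The function $z=\phi-G$ has $z_t=q+G$. Hence $\omega z_t\to0$ as $t\to0$, and
$$\omega^{-1}(\omega z_t)_t+\Delta'z=f_2:=f+\dv'X'-\Delta'G+G_t+\frac{\omega'}\omega G,$$
with $\|f_2\|\le C(\|X\|+\|f\|)$. Let $Z=e^{s\Delta'}z$ be the heat flow of $z$ in the $x'$ variables. For frequencies in the annulus, $\|e^{s\Delta'}f_2\|\le Ce^{-cs}\|f_2\|$, see \cite[Chapter 2]{BCD}. So with $M(s)=c^{-1}Ce^{-cs}\|f_2\|$ we have
$$(Z-M)_s+\omega^{-1}(\omega Z_t)_t\ge0.$$
We fix $x'$, multiply by $\omega(Z-M)^+$ and integrate in $t$. There are no boundary terms, because the flux vanishes at $0$ and $Z,Z_t$ decay exponentially in $t$. We find that
$$\int_0^\infty\omega\,\big((Z-M)^+\big)^2dt$$
is nondecreasing in $s$. It tends to $0$ as $s\to\infty$, so it vanishes. Thus $z\le M(0)$, and in the same way $-z\le M(0)$.

\smallskip

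\emph{Step 3.} Let $\phi=\sum_{j\ge0}\phi_j$ be the Littlewood-Paley decomposition of the original $\phi$ in $x'$. Step 1 bounds $\|\nabla\phi_0\|$. For $j\ge1$, Steps 1 and 2 give, after a dilation,
$$\|\nabla\phi_j\|\le C\left(\|X_j\|+2^{-j}\|f_j\|\right)\le C2^{-j/2}\left([X]+\|f\|\right).$$
The lemma follows from the dyadic characterization of $C^{1/2}(\R^{n-1})$, applied for each $t$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We show that a minimizer with flat free boundary is planar in a ball of universal size. The argument is by compactness. The index $k$ refers to the exponent $\gamma_k$, and we always assume that $\gamma_k\to\bar\gamma\in[0,2]$, $\alpha_k\to\bar\alpha$ and $\eps_k\to\bar\eps$.

Let $u_k$ be minimizers in $B_{R_k}$, with $R_k\to\infty$ and $0\in F(u_k)$. We call $u_k$ a \emph{flat sequence} if, for large $k$, $u_k>0$ on any given compact subset of $\{x_n>0\}$ and $u_k=0$ on any given compact subset of $\{x_n<0\}$. By (I) and a covering, such a sequence satisfies
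\begin{equation}\label{strip}
J(u_k,B_R\cap\{|x_n|<\tau\})\le C(R)\,\tau^{\eps_k}\qquad\mbox{for large }k.
\end{equation}

The first lemma identifies the limits. The symmetry result behind it is known, see \cite{MMS}. We include the short argument which is available in our setting.

\begin{lem}\label{LA}
Let $u_k$ be a flat sequence and $c\varphi_k(1)\le M_k\le C$. Assume that for each $R$,
$$u_k\le K_RM_kd_k^{\alpha_k}\quad\mbox{in }B_R\mbox{ for large }k.$$
Then, along a subsequence, $u_k/M_k\to V(x_n)$ locally uniformly in $\R^n$ and in $C^1_{loc}(\{x_n>0\})$. Either $V\equiv0$ or $V'>0$ on $(0,\infty)$. Moreover, $P_k/M_k^2$ converges to a constant $\bar\mu\ge0$, locally uniformly in $\{x_n>0\}$.

If $K_R$ does not depend on $R$, then $(u_k-\varphi_k(x_n))/M_k\to0$ locally uniformly.
\end{lem}

\begin{proof}
Let $v_k=u_k/M_k$ and $\lambda_k=c_{\gamma_k}M_k^{-2-\gamma_k}\le C$. We may assume $\lambda_k\to\lambda$. By Lemma \ref{ND}, in the positivity set,
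$$-\Delta v_k=\tfrac{\gamma_k}2\lambda_kv_k^{-1-\gamma_k},\qquad v_k\ge c\,\lambda_k^{1/(2+\gamma_k)}d_k^{\alpha_k}.$$
So a subsequence converges in the stated sense to a continuous $v\ge0$ which vanishes in $\{x_n\le0\}$. If $\lambda=0$, then $v$ is harmonic in $\{x_n>0\}$. Hence $v=bx_n^+$ and $\bar\mu=b^2$.

If $\bar\gamma=0$, then $\lambda>0$ and again $v=bx_n^+$. By domain variations, the field \eqref{S} of $u_k$ is divergence free in the sense of distributions, also across $F(u_k)$. By \eqref{strip} this passes to the limit, and it gives $b^2=\lambda$. Hence $\bar\mu=0$.

Now let $\lambda>0$ and $\bar\gamma>0$. Then $\bar\alpha<1$ and $0<-\Delta v\le Cx_n^{\bar\alpha-2}$. Comparison with a multiple of $x_n^{\bar\alpha}$ shows that the Green potential of $-\Delta v$ is $O(x_n^{\bar\alpha})$. By the Riesz decomposition, $v=bx_n+O(x_n^{\bar\alpha})$. For a horizontal vector $\xi$, the function $(v(x+\xi)-v(x))^+$ is therefore $O(x_n^{\bar\alpha})$. It is subharmonic by the equation, so it vanishes by the Phragm\'en-Lindel\"of principle. Thus $v=V(x_n)$, with $V$ concave and unbounded on $(0,\infty)$, and
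$$V'^2-\lambda V^{-\bar\gamma}=\bar\mu=\lim_{t\to\infty}V'^2\ge0.$$

Finally, if $K_R$ is constant and $\bar\gamma>0$, then $V$ grows sublinearly, so $\bar\mu=0$. In all cases $\bar\mu=0$ means $V=\lim\varphi_k/M_k$.
\end{proof}

The next two lemmas relate flatness to the Weiss energy.

\begin{lem}\label{LB}
A flat sequence satisfies $\limsup\,(\Phi_{u_k}(0,1)-\Theta_{\gamma_k})\le0$.
\end{lem}

\begin{proof}
By (I), Lemma \ref{LA} applies with $M_k=1$ and $K_R=C$. So $u_k-\varphi_k(x_n)\to0$ locally uniformly, and it suffices to compare the energies in $B_1$. If $\bar\gamma<2$, their difference tends to $0$ by \eqref{strip} and the interior $C^1$ convergence.

Let $\bar\gamma=2$. By (I) and Lemma \ref{ND}, both $u_k^{1-\gamma_k/2}$ and $\varphi_k(x_n)^{1-\gamma_k/2}$ converge to $\chi_{\{x_n>0\}}$ in $L^1_{loc}$. Also $u_k-\varphi_k(x_n)\to0$ in $L^2_{loc}$, and the energies are locally bounded. Under these conditions \cite[Proposition 5.1]{DS2} provides, for small $s>0$, a function equal to $\varphi_k(x_n)$ in $B_1$ and to $u_k$ outside $B_{1+s}$, with energy in $B_2$ at most
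$$J(\varphi_k(x_n),B_{1+s})+J(u_k,B_2\setminus B_1)+o(1).$$
By minimality, $J(u_k,B_1)\le(1+s)^{n-1+\eps_k}J(\varphi_k(x_n),B_1)+o(1)$. We let $s\to0$.
\end{proof}

\begin{lem}\label{LC}
Let $u_k$ be minimizers in $B_{3R_k}$, with $R_k\to\infty$ and $0\in F(u_k)$. Assume that
$$\Phi_{u_k}(y,R_k)\le\Theta_{\gamma_k}+o(1)\quad\mbox{uniformly for }y\in F(u_k)\cap B_{R_k}.$$
Then, after a rotation, a subsequence is flat.
\end{lem}

\begin{proof}
Let $f_k=u_k^{1-\gamma_k/2}$, so that $\nabla f_k=2\sqrt{W(u_k)}\,\nabla u_k$. By (I), $f_k$ is bounded in $W^{1,1}_{loc}$. Along a subsequence, $f_k\to f$ in $L^1_{loc}$, and $F(u_k)$ converges locally in the Hausdorff distance to a closed set $\Gamma\ni0$.

By Lemma \ref{ND}, $f_k\ge c\,d_k^{\eps_k}$ in $\{u_k>0\}$. So in each component of $\R^n\setminus\Gamma$, either $f=0$ or $f>0$ a.e. By (I), every ball centered on $\Gamma$ contains balls of both kinds. Hence $\Gamma$ is the set of points in every neighborhood of which both $\{f=0\}$ and $\{f>0\}$ have positive measure.

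Let $y\in\Gamma$ and $y_k\in F(u_k)$, $y_k\to y$. Then
$$(x-y_k)\cdot\nabla f_k-\eps_kf_k=2\sqrt{W(u_k)}\,\big((x-y_k)\cdot\nabla u_k-\alpha_ku_k\big).$$
This tends to $0$ in $L^1_{loc}$, by \eqref{weiss}, \eqref{theta} and the Cauchy-Schwarz inequality. So $f$ is homogeneous of degree $\bar\eps$ about $y$. It follows that $\Gamma$ is a cone with respect to each of its points, hence a linear subspace. Its complement has components of both kinds, so $\Gamma$ is a hyperplane and the sequence is flat.
\end{proof}

\begin{lem}\label{LD}
There is a universal $\eta_0>0$ such that $y\in F(u)$ is regular whenever $\Phi_u(y,0^+)\le\Theta_\gamma+\eta_0$.
\end{lem}

\begin{proof}
If not, we take blow-ups and obtain homogeneous global minimizers $u_k$, not of the form $\varphi_k(x\cdot e)$, with $\Phi_{u_k}(0,1)\le\Theta_{\gamma_k}+1/k$. For $y\in F(u_k)$ and $r>0$,
$$\Phi_{u_k}(y,r)\le\lim_{R\to\infty}\Phi_{u_k}(y,R)=\Phi_{u_k}(0,1).$$
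So Lemma \ref{LC} applies to any sequence $\tilde u_k$ of rescalings centered on $F(u_k)$. The number $M_k=\sup_{\{u_k>0\}}u_k/d_k^{\alpha_k}$ is invariant under rescaling, and $c\varphi_k(1)\le M_k\le C$. By Lemma \ref{LA}, up to rotations and subsequences,
\begin{equation}\label{gap}
(\tilde u_k-\varphi_k(x_n))/M_k\to0\quad\mbox{locally uniformly.}
\end{equation}

First choose the rescalings so that $\tilde u_k\ge M_k/2$ at some point of $\p B_1$. Then \eqref{gap} shows that $M_k\le3\varphi_k(1)$ along a subsequence, to which we restrict. For arbitrary rescalings, \eqref{gap} now gives $\varphi_k^{-1}(\tilde u_k)\to x_n^+$ locally uniformly. Since the sequence is flat, $\tilde u_k$ is $\sigma_0$-flat in $B_1$ for large $k$. As the rescalings were arbitrary, $u_k$ is $\sigma_0$-flat in all balls centered on $F(u_k)$ once $k$ is large. This contradicts (IV).
\end{proof}

The point selection in the following proof is modeled on White's local regularity theorem \cite{W}.

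\begin{prop}\label{P2}
Given $0<\delta\le\delta_1$, there is $r_0=r_0(n,\delta)>0$ such that any minimizer in $B_1$ with $0\in F(u)\subset\{|x_n|\le r_0\}$ is $\delta$-planar in $B_{r_0}$.
\end{prop}

\begin{proof}
Assume that $u_k$ is a counterexample for $r_0=k^{-2}$.

\smallskip

\emph{Step 1: all points are regular.} Rescale $u_k$ by the factor $1/k$ around any points of $F(u_k)\cap B_{7/8}$. The new free boundaries lie in $\{|x_n|\le2/k\}$. By (I), the two sides of this strip belong to different phases, so we obtain a flat sequence up to reflections. By Lemma \ref{LB},
\begin{equation}\label{pinch}
\Phi_{u_k}(y,1/k)\le\Theta_{\gamma_k}+o(1)\quad\mbox{uniformly for }y\in F(u_k)\cap B_{7/8}.
\end{equation}
By Lemma \ref{LD}, all these points are regular when $k$ is large.

\smallskip

\emph{Step 2: choice of the scale.} For $y\in F(u_k)\cap\overline B_{3/4}$, let $\rho_k(y)$ be the supremum of the radii $r\le\frac18$ such that $u_k$ is $\delta$-planar in $B_r(y)$. This function is positive and Lipschitz, and $\rho_k(0)\le k^{-2}$. Let $y_k$ minimize $\rho_k(y)/(\frac34-|y|)$. Then $\rho_k(y_k)\le\frac43k^{-2}(\frac34-|y_k|)$, and $\rho_k\ge\rho_k(y_k)/2$ within distance $\frac12(\frac34-|y_k|)$ of $y_k$.

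We rescale around $y_k$ by the factor $\rho_k(y_k)$, and keep the name $u_k$. The new functions are $\delta$-planar in $B_{1/3}(y)$ for all $y\in F(u_k)\cap B_k$, but they are not $\delta$-planar in $B_2$. By \eqref{pinch} and Lemma \ref{LC}, we may assume that they form a flat sequence.

\smallskip

\emph{Step 3: the contradiction.} Corollary \ref{cont}, rescaled, applies to the points of $\{u_k>0\}$ in any fixed ball with $d_k(x)<\frac1{48}$, and to $\tau\le\frac1{48}$. For fixed $\tau$, the corresponding points $x^\tau$ stay in a compact subset of $\{x_n>0\}$. By the first inequality of the corollary and the Harnack inequality, Lemma \ref{LA} applies with $M_k=u_k(e_n)$. Since $V(1)=1$, we have $V'>0$. Set $\mu_k=\bar\mu M_k^2$. Then
$$D_k:=|\nu_k-e_n|+\frac{|P_k-\mu_k|}{|\nabla u_k|^2}\to0\quad\mbox{locally uniformly in }\{x_n>0\}.$$
Near the free boundary, the corollary gives $D_k(x)\le CD_k(x^\tau)+C\tau$. We let $k\to\infty$ and then $\tau\to0$, and find that $D_k\to0$ uniformly in $B_2\cap\{u_k>0\}$. Since $W(u_k)+\mu_k=|\nabla u_k|^2-(P_k-\mu_k)$, this means that
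$$\frac{\nabla u_k}{\sqrt{W(u_k)+\mu_k}}\to e_n\quad\mbox{uniformly in }B_2\cap\{u_k>0\}.$$
So $u_k$ is $\delta$-planar in $B_2$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\delta$ be a small universal multiple of $\delta_1$, let $r_0$ be given by Proposition \ref{P2}, and take $\delta_0\ll\delta r_0$. By (I) we may assume that $u>0$ above the strip $\{|x_n|\le\delta_0\}$ and $u=0$ below it.

For $y\in F(u)\cap B_{3/4}$, the proposition applies to $u_{y,1/4}$. Thus $u$ is $\delta$-planar in $B_{r_0/4}(y)$, for some direction $e$. In this ball $F(u)$ is a graph in the direction $e$ with slope at most $2\delta$, and it lies in the strip. Hence $|e-e_n|\le C\delta$, and
\begin{equation}\label{planar}
u_{y,r_0/16}\mbox{ is $\delta_1$-planar in $B_4$, with direction $e_n$.}
\end{equation}
In particular each vertical line over $B'_{1/2}$ meets $F(u)$ exactly once. The bounds for $g$ follow from Proposition \ref{P1} at $t=0$.
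\end{proof}

\section{The mean curvature}

In this section we prove Theorem \ref{T2}. The starting point is identity \eqref{P}. A one-dimensional version of it is used in \cite{Z} to locate the free boundary of a symmetric cone.

By \eqref{planar} we may work in the setting of Section 4. A rescaling by a universal factor $r$ multiplies $H$ by $r$ and $|\nabla\bar u|^2$ by $r^{1-\eps}$. Since $r^\eps=1+O(\eps)$, this does not affect the statement.

We write $|f|_m$ for the $C^m$ norm in $x'$ at a fixed $t\in(0,1]$, and we let the constants depend on $m$. Set $L=U'(1)$. By \eqref{U} and (I),
$$c\sqrt\eps\le L\sim U(1)\le\sup_{B_2}u\le C.$$

\emph{Step 1.} We claim that
\begin{equation}\label{exp}
|H|_m\le CL^2,\qquad \big|P-H\,U^{1-\gamma/2}\big|_m\le CL^2\,t.
\end{equation}
The first inequality gives part a).

Let $Y=\nabla'h/\sqrt{1+|\nabla'h|^2}$ and $Y_0=Y(\cdot,0)$. Then $H=\dv'Y_0$, and $|Y-Y_0|_m\le Ct$ by Proposition \ref{P1}. Identity \eqref{P} reads $\p_tP=2U'\dv'(|\nabla u|Y)$. With $W=W(U)$ we have $2\sqrt W\,U'=(U^{1-\gamma/2})'$, so
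$$\p_t\big(P-HU^{1-\gamma/2}\big)=2\sqrt W\,U'\dv'(Y-Y_0)+2\dv'\left(\frac{U'}{|\nabla u|+\sqrt W}\,P\,Y\right).$$
The fraction has bounded $x'$-derivatives of all orders, because $|\nabla u|=U'\sqrt{1+|\nabla'h|^2}/h_t$ and $W\le U'^2$. Also $t\sqrt W\,U'\le\sqrt W\,U\le C\eps$. Since $P$ and $U$ vanish at $t=0$,
\begin{equation}\label{exp2}
\big|P-HU^{1-\gamma/2}\big|_m(t)\le C\eps t+C\int_0^t|P|_{m+1}\,ds.
\end{equation}
Now $|P|_m(1)\le CL^2$ and $|\p_tP|_m\le C\omega$, while $t\omega\le UU'$. Hence, for every $m$,
$$\int_0^1|P|_m\,dt\le CL^2+C\int_0^1t\,\omega\,dt\le CL^2.$$
Since $U(1)^{1-\gamma/2}\ge c$, inequality \eqref{exp2} at $t=1$ gives $|H|_m\le CL^2$. Then \eqref{exp2} gives $|P|_m\le CL^2$ for all $t$ and $m$. Inserting this in \eqref{exp2} proves \eqref{exp}.

\smallskip

\emph{Step 2: a harmonic approximation.} If $\gamma\le\frac32$, part b) follows from Schauder estimates, since both terms are bounded. So let $\gamma>\frac32$, and set
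$$\theta(t)=U'(t)-L\ge0,\qquad\beta=\int_0^1\theta\,dt=\int_0^1t|U''|\,dt.$$
We have $t|U''|\le tW/U\le W/U'$ and $\omega\ge\max\{W,L^2\}$. Changing variables to $s=U(t)$,
\begin{equation}\label{beta}
\beta\le\int_0^\infty\min\Big\{1,\frac{W(s)}{L^2}\Big\}\,ds=\frac\gamma{\gamma-1}\Big(\frac{c_\gamma}{L^2}\Big)^{1/\gamma}\le\frac{C\eps}L\le CL.
\end{equation}

In hodograph variables $h_t\Delta=\dv(\bB\nabla\,\cdot)$, where
$$\bB=\begin{pmatrix}h_tI&-\nabla'h\\-\nabla'h^T&(1+|\nabla'h|^2)/h_t\end{pmatrix},\qquad\mbox{and}\qquad\dv(\bB\nabla U)=h_tU''.$$
We construct $z$ with $\dv(\bB\nabla z)=h_tU''$ in $Q_1$, $z=0$ on $\{t=0\}$, and
\begin{equation}\label{z}
|z|_m\le C\beta,\qquad|\nabla z|_m\le C(\beta+\theta)\qquad\mbox{in }Q_{1/2}.
\end{equation}
Let $G=-\int_t^1h_tU''ds$ and $z_1=\int_0^tG/\bB_{nn}\,ds$. Then $|G|_m\le C\theta$, so $z_1$ satisfies \eqref{z} in $Q_1$. Moreover $\dv(\bB\nabla z_1)=h_tU''+\p_tK$, where
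$$K=-\nabla'h\cdot\nabla'z_1+\int_0^t\dv'(h_t\nabla'z_1-\p_tz_1\nabla'h)\,ds,\qquad|K|_m\le C\beta.$$
Let $z_2\in H^1_0(Q_1)$ solve $\dv(\bB\nabla z_2+Ke_n)=0$. Energy estimates for tangential difference quotients give $\|D^m_{x'}\nabla z_2\|_{L^2(Q_{3/4})}\le C\beta$ for all $m$. The flux $q=(\bB\nabla z_2)_n+K$ satisfies $\p_tq=-\dv'(\bB\nabla z_2)'$. So all $x'$-derivatives of $z_2$, $\p_tz_2$, $q$ and $\p_tq$ are $O(\beta)$ in $L^2(Q_{3/4})$. By the Sobolev embedding, $|z_2|_m+|q|_m\le C\beta$ in $Q_{1/2}$, and hence $|\nabla z_2|_m\le C\beta$. We take $z=z_1+z_2$.

In the original variables, $v=u-z$ is harmonic, vanishes on $F(u)$, and is bounded by $CL$ in the image of $Q_{1/2}$. By Schauder estimates, all its derivatives are $O(L)$ in the image of $Q_{1/4}$.

\smallskip

\emph{Step 3: comparison of the fluxes.} We now work in $\overline{Q_{1/4}}$. Let
$$\bar S=|\nabla v|^2e_n-2v_n\nabla v,\qquad\bar P=\bar S'\cdot\nabla'h-\bar S_n.$$
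The field $\bar S$ is divergence free, so $\p_t\bar P=\dv'(h_t\bar S')$ and $|\p_t\bar P|_m\le CL^2$. At $t=0$ we have $\bar P=|\nabla v|^2$.

Let $\tau=c\eps/L^2\le\frac14$. Since $\theta$ is decreasing, $\theta(t)\le\beta/t$. By \eqref{beta}, $U'\sim L$ on $[\tau,1]$. On $[\tau,\frac14]$, \eqref{z} then gives
$$|S'-\bar S'|_m\le CL(\beta+\theta),\qquad|S_n-\bar S_n|_m\le CL(\beta+\theta)+W.$$
At $t=\frac14$ we have $\theta\le4\beta$ and $W\le W(\varphi(\frac14))\le C\eps$, so $|P-\bar P|_m\le C\eps$ there. We integrate $\p_t(P-\bar P)=\dv'(h_t(S'-\bar S'))$ from $\frac14$ down to $\tau$ and find
$$|P-\bar P|_m(\tau)\le C\eps+CL\beta\le C\eps.$$
Together with \eqref{exp} and $L^2\tau=c\eps$, this yields
$$\big|\,|\nabla v|^2-H\,U(\tau)^{1-\gamma/2}\big|_m\le C\eps\qquad\mbox{on }F(u).$$
By \eqref{U}, $U(\tau)\sim\tau L\sim\eps/L$. Therefore
$$\big|U(\tau)^{1-\gamma/2}-(2-\gamma)^{1-\gamma/2}\big|\le C\eps(1+|\log L|).$$
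Since $|H|_m\le CL^2$ and $L\le C$, we obtain b) with $v$ in place of $\bar u$.

Finally, let $\bar u$ be the harmonic replacement of $u$ in $\{u>0\}\cap B_{1/4}$. By \eqref{z} and the maximum principle, $|\bar u-v|\le C\beta$. Both functions vanish on $F(u)$, so Schauder estimates give
$$\big|\,|\nabla\bar u|^2-|\nabla v|^2\big|_m\le CL\beta\le C\eps$$
on the graph over $B'_{1/8}$. This proves Theorem \ref{T2}. \qed

\begin{rem}[Sharpness]\label{R}
Let $R$ be large universal, and let $u(r)\ge0$ minimize
$$\int_1^R(u'^2+W(u))\,r^{n-1}dr,\qquad u(1)=1,\quad u(R)=0.$$
A comparison along rays shows that $u(|x|)$ minimizes $J_\gamma$ in the annulus. The competitor $\varphi(2-r)+(1-\varphi(1))(2-r)^+$ shows that the energy is at most $C_0$, independently of $R$ and $\gamma$.

Let $\rho$ be the first zero of $u$. Then $u=0$ beyond $\rho$, and $\rho\ge1+c$ by the bound on the Dirichlet integral. Since $|(u^{1-\gamma/2})'|\le u'^2+W(u)$, we have $u^{1-\gamma/2}\le C_0r^{1-n}\le\frac12$ for $r\ge C$. There $W(u)\ge c_\gamma4^{\gamma/(2-\gamma)}\ge c$ as long as $u>0$, so $\rho\le C<R$.

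Thus $F(u)=\p B_\rho$ and $H\sim1$. By Theorem \ref{T2}, the error $H-|\nabla\bar u|^2$ is exactly of order $\eps|\log\eps|$ as $\gamma\to2$. Moreover, \eqref{planar} and \eqref{U} give $u\le C(\varphi(d)+d)$ near $F(u)$. For $y\in F(u)$, the functions $u_{y,\eps}/c(\gamma)$ are therefore uniformly bounded minimizers of $\mathcal E_\gamma$ in $B_1$, and their free boundaries have mean curvature $\sim2-\gamma$.
\end{rem}

\section{The smooth convergence}

We first prove the curvature bounds. The corresponding $L^p$ estimate for area minimizing hypersurfaces is due to Cheeger and Naber \cite{CN}. Here it is enough to iterate a covering obtained by compactness.

\begin{proof}[Proof of Theorem \ref{T3}]
Call a ball $B_s(y)$, $y\in F(u)$, \emph{good} if $u_{y,2s}$ satisfies the hypothesis of Theorem \ref{T1} after a rotation. In a good ball, $\Hn(F(u)\cap B_s(y))\le Cs^{n-1}$ and $|\nabla^mA|\le C_ms^{-1-m}$. Let $q=n-1-p$, so that $q>n-8$.

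We claim that there is $N=N(n,p)$ such that, if $\gamma>2-1/N$, then $F(u)\cap\overline B_1$ is covered by two finite families of balls, centered on $F(u)\cap B_2$ and of radius at most $\frac14$. The first consists of at most $N$ good balls of radius at least $1/N$. The second is empty if $n\le7$, and otherwise its radii satisfy $\sum s_i^q\le\frac12$.

Suppose that $u_k$ is a counterexample for $N=k$. By (I), condition \eqref{hyp} holds in $B_4$, so we may assume that $F(u_k)\to\Sigma$. If $n\ge8$ then $\mathcal H^q(\Sigma_{sing})=0$. In that case we cover $\Sigma_{sing}\cap\overline B_1$ by finitely many small open balls centered on it, with $\sum s_i^q\le\frac12$. The rest of $\Sigma\cap\overline B_1$ is a compact set of regular points. We cover it by finitely many balls $B_s(y)$ such that $\Sigma\cap B_{4s}(y)$ lies within distance $\delta_0s/2$ of the tangent plane at $y$. For large $k$, we move all the centers to nearby points of $F(u_k)$. By the Hausdorff convergence, this gives a covering of $F(u_k)\cap\overline B_1$ of the required type, a contradiction.

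For $n\le7$ the theorem follows from the claim. For $n\ge8$, we apply the claim again in each ball of the second family, and iterate. At the $j$-th generation, the radii of the second families satisfy $\sum s_i^q\le2^{-j}$. The good balls produced from a ball of radius $s$ contribute at most $C(n,p)s^q$ to the integral. The points that are never covered by a good ball form an $\Hn$-null set, since $q\le n-1$. Summing over $j$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
Let $y\in\Sigma\setminus\Sigma_{sing}$, and choose coordinates in which the tangent plane at $y$ is horizontal. For $s$ small, $\Sigma\cap B_{2s}(y)$ lies within distance $\delta_0s/2$ of this plane. Let $y_k\in F(u_k)$, $y_k\to y$. By the Hausdorff convergence, $(u_k)_{y_k,s}$ satisfies the hypothesis of Theorem \ref{T1} for large $k$. So near $y$ the free boundaries are graphs of functions $g_k$ with uniform analytic bounds. They converge uniformly to $g$, hence in every $C^m$, and $g$ is analytic. This proves a).

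If $n\le7$, part b) follows from a). Let $n\ge8$, $q=n-1-p$ and $\eta>0$. We cover $\Sigma_{sing}\cap\operatorname{supp}\zeta$ by finitely many small balls $B_{s_i}(y_i)$, with $y_i\in\Sigma$ and $\sum s_i^q\le\eta$. We apply Theorem \ref{T3}, rescaled, at points of $F(u_k)$ close to the $y_i$. For large $k$ it gives
$$\sum_i\int_{F(u_k)\cap B_{2s_i}(y_i)}|A_k|^p\,d\Hn\le C(n,p)\,\eta.$$
The same bound holds for $\Sigma$, by a) and Fatou's lemma. Outside the balls $B_{s_i}(y_i)$ the convergence is smooth on the support of $\zeta$. We use a cutoff function and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The functions $c(\gamma_k)u_k$ minimize $J_{\gamma_k}$ and are $O(\sqrt{2-\gamma_k})$. By \cite[Corollary 2.6]{DS2}, a subsequence of the free boundaries converges to an area minimizing boundary $\Sigma$. The proof of Theorem \ref{TM} uses only this convergence and the structure of $\Sigma$, so its conclusions hold. The bound for $H_k$ follows from part a) of Theorem \ref{T2}.

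Let $\bar g_k$ solve the minimal surface equation in a small ball of $\R^{n-1}$, with boundary data $g_k$. These data are uniformly smooth, so the $\bar g_k$ are uniformly smooth as well. The difference $g_k-\bar g_k$ vanishes on the boundary. It solves a linear uniformly elliptic equation in divergence form, with uniformly smooth coefficients and right hand side $H_k$. The conclusion follows from Schauder estimates.
\end{proof}

\end{document}
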